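\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bD{{\mathbb D}}
\newcommand\cD{{\overline{\mathbb D}}}
\newcommand\sG{{\cal G}}
\newcommand\sH{{\cal H}}
\newcommand\sI{{\cal I}}
\newcommand\sN{{\cal N}}
\newcommand\sO{{\cal O}}
\newcommand\supp{{\rm supp}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Positive pluriharmonic currents as limits of holomorphic discs}
\author{Claude}
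\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Positive currents of bidimension $(1,1)$ serve as substitutes for curves when there are not enough
curves. The currents produced by duality arguments are usually not closed; one only controls their
$dd^c$. For instance, Harvey and Lawson [HL83] showed that a compact manifold fails to be K\"ahler
exactly when it carries a positive $dd^c$-closed current of a certain kind. Duval and Sibony [DS95]
showed that $p$ lies in the polynomial hull of a compact set $K\subset\bC^n$ exactly when there is a
positive current $T$ with compact support such that
$$ dd^cT=\sigma-\delta_p \eqno (*)$$
for a probability measure $\sigma$ on $K$.

The geometric source of such currents is Jensen's formula. A holomorphic disc $f:\cD\to X$ has a
{\it Green current}
$$ G_f(\beta)=\int_{\bD}\log\frac1{|\zeta|}\ f^*\beta ,$$
which satisfies $(*)$ with $p=f(0)$. Suppose that $X$ is compact, with Hermitian form $\omega$. If
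$G_{f_j}(\omega)\to\infty$, then every limit of $G_{f_j}/G_{f_j}(\omega)$ is positive and
$dd^c$-closed. We call these limits {\it Nevanlinna currents}; no length-area condition is imposed.
The construction is a basic tool for entire curves [Mc98] and for laminations [FS05]. This paper is
concerned with its converse.

\begin{problem} Is every current of Duval and Sibony a limit of Green currents of discs? Which positive
$dd^c$-closed currents on a compact complex manifold are Nevanlinna currents?
\end{problem}

This is the pluriharmonic counterpart of the problem, going back to Lelong and Demailly [De82], of
approximating closed positive currents by cycles; see [BH17] for a counterexample in bidimension
$(2,2)$. The earlier results closest to (0.1) are the following. By Bu--Schachermayer [BS92] and
Poletsky [Po93], a Jensen {\it measure} $\sigma$ in $\bC^n$ is a limit of boundary measures of discs.
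Wold [Wo11] used Poletsky's discs to construct {\it some} current satisfying $(*)$. However, $\sigma$
does not determine $T$, and in the compact case the boundary measures disappear in the limit. We know of
no earlier answer to (0.1), even for $\bC^2$ or $\bP_2$. We answer both questions in all dimensions.

\begin{theorem} Let $X$ be a Stein manifold, or any complex manifold whose tangent bundle is generated
by global sections. Let $T$ be a positive current of bidimension $(1,1)$ with compact support such that
$dd^cT=\sigma-\delta_p$ for a positive measure $\sigma$. Let $\Omega$ be a connected open neighborhood of
$\supp T\cup\{p\}$. Then there are discs $f_j$ in $\Omega$ with $f_j(0)=p$ and $G_{f_j}\to T$.
\end{theorem}

On a general compact manifold there is an obstruction. By the First Main Theorem, a Nevanlinna current
has non-negative degree on every divisor which stays away from the centers of the discs, and the same
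holds on blow-ups. Our main result says that there is no other obstruction. No K\"ahler assumption is
needed.

\begin{theorem} Let $X$ be a compact complex manifold and $T$ a positive $dd^c$-closed current of
bidimension $(1,1)$ and of mass $1$. Then $T$ is a Nevanlinna current if and only if there is a point
$p\in X$ with the following property. For every composition $\pi:Y\to X$ of blow-ups with smooth centers
away from $p$, and every effective divisor $E$ on $Y$ not containing $\pi^{-1}(p)$, there is a positive
$dd^c$-closed current $T'$ on $Y$ with
$$ \pi_*T'=T \quad\mbox{and}\quad T'\cdot E\geq 0.$$
In that case all the discs can be centered at $p$.
\end{theorem}

The criterion can be made explicit in many situations.

\begin{theorem} Let $X$ and $T$ be as in (0.3).
\begin{description}
\item{(1)} $T$ is a Nevanlinna current if $X$ is homogeneous, if $T$ has no mass on proper analytic
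subsets, or if $T$ is extremal.
\item{(2)} In all cases $T$ is an average of Nevanlinna currents.
\item{(3)} If $\dim X=2$, then $T$ is a Nevanlinna current if and only if some point lies on all
irreducible curves $C$ with $T\cdot C<0$.
\item{(4)} Let $n=\dim X\geq2$. For a very general point $p$, the Nevanlinna currents of discs centered
at $p$ are exactly the limits of the forms $\gamma^{n-1}$ of mass $1$, where $\gamma$ is a Gauduchon
metric.
\end{description}
\end{theorem}

The proofs combine the Hahn--Banach theorem, used in the manner of Sullivan [Su76] and [HL83], with a
disc formula for $(1,1)$-forms which need not be closed (2.4). Such formulas are due to Poletsky [Po93]
and Rosay [Ro03] for functions, and to Magn\'usson [Ma11] for closed forms. In those cases local
potentials are available. Here they are not, and the main step is to attach discs to the boundary of a
given disc while controlling the whole Green current (2.2). The discs themselves are joined by gluing
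sprays, a method which Drinovec Drnov\v sek and Forstneri\v c [DF12] applied to the theorem of Poletsky
and Rosay.

In the last section we turn to entire curves. Chen, Forn\ae ss and Xie [CFX25], answering a question of
Sibony, constructed an entire curve which generates all Ahlfors currents. We show that on $\bP_n$, and on
every compact homogeneous manifold, a single entire curve generates {\it all} positive $dd^c$-closed
currents of bidimension $(1,1)$ and mass $1$ by Nevanlinna's averaging.

\tableofcontents

\section{Preliminaries}

We fix our conventions and recall the facts about discs and quasi-plurisubharmonic functions that will
be used. Manifolds are connected and $n=\dim X$. A Hermitian form $\omega$ on $X$ is fixed.

\begin{notations}{\rm (1) We put $dd^c=\frac i\pi\partial\overline\partial$ and
$g(\zeta)=\log(1/|\zeta|)$. The normalized arc length on $\partial\bD$ is $\lambda$, and $dA$ is the area
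measure on $\bD$.\\
(2) A {\it disc} in $X$ is a holomorphic map $f$ from a neighborhood of $\cD$ to $X$. Its {\it center} is
$f(0)$. Jensen's formula reads
$$ dd^cG_f=f_*\lambda-\delta_{f(0)}.$$
(3) For a positive current $T$ of bidimension $(1,1)$, the trace measure is $\|T\|=T\wedge\omega$ and
the mass is $T(\omega)$. Positive currents of bounded mass, supported in a fixed compact set, form a
compact metrizable space in the weak topology.\\
(4) Let $E$ be an effective divisor. After choosing a smooth metric on $\sO(E)$ we have
$\theta_E+dd^c\log|s_E|=[E]$, with a smooth form $\theta_E$ and the canonical section $s_E$. If $X$ is
compact and $dd^cT=0$, then $T\cdot E:=T(\theta_E)$ does not depend on the metric.}
\end{notations}

Throughout, $\beta$ denotes a smooth real $(1,1)$-form, {\bf not necessarily closed}. A function $u$ is
{\it $\beta$-psh} if it is locally the sum of a smooth and a plurisubharmonic function,
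$u\not\equiv-\infty$, and $\beta+dd^cu\geq0$. Near any point, $\beta$ is approximated from above by forms
$dd^c\rho$ with $\rho$ quadratic. Therefore two standard properties of plurisubharmonic functions carry
over. First, a $\beta$-psh function on the complement of a proper analytic subset extends to a
$\beta$-psh function on $X$ if it is locally bounded above near that subset. Second, if $f$ is a disc
with $u(f(0))>-\infty$, then $u\circ f$ is $f^*\beta$-psh. Jensen's formula then gives the First Main
Theorem:
$$ G_f(\beta)\ \geq\ u(f(0))-\int u\circ f\,d\lambda. \eqno ({\rm FMT})$$

\begin{definition}{\rm A {\it family of discs} over an open set $V\subset X$ is a holomorphic map
$F:V\times D'\to X$ with $F(y,0)=y$, where $D'$ is a neighborhood of $\cD$. We write
$F_y=F(y,\cdot)$.}
\end{definition}

\begin{lemma} Let $h$ be a disc in $X$. There are a neighborhood $D'$ of $\cD$, a ball
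${\mathbb B}\subset\bC^n$ about $0$ and a holomorphic map $H:D'\times{\mathbb B}\to X$ such that
$H(\zeta,0)=h(\zeta)$ and every $H(\zeta,\cdot)$ is an open embedding. In particular $h$ belongs to a
family of discs over a neighborhood of $h(0)$.
\end{lemma}

\proof This is well known. The graph of $h$ over a slightly larger open disc has a Stein neighborhood in
$\bC\times X$ by Siu's theorem [Si76]. The bundle $h^*T_X$ is trivial, and a frame extends to $n$
holomorphic vector fields on this neighborhood which are tangent to the factor $X$. Composing their flows
and shrinking gives $H$. For the last statement put $F(y,w)=H(w,H(0,\cdot)^{-1}(y))$. \qed

We say that $\psi$ has {\it analytic singularities} if there are $c>0$ and a coherent ideal $\sI\neq0$
with the following properties: $\psi$ is smooth outside the zero set of $\sI$, and
$\psi=c\log\sum|g_i|+O(1)$ for local generators $g_i$ of $\sI$. We use Demailly's regularization theorem
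in the following form ([De92, 3.7], see also [DP04, 3.2]).

\begin{theorem} Let $X$ be compact, $u$ a $\beta$-psh function and $\epsilon>0$. Then there is a
$(\beta+\epsilon\omega)$-psh function $\psi\geq u$ with analytic singularities.
\end{theorem}

\begin{corollary} Let $X$ be compact and $T$ a positive $dd^c$-closed current of bidimension $(1,1)$.
Suppose that there is a $\beta$-psh function which is locally bounded outside a closed set $Z$ with
$\|T\|(Z)=0$. Then $T(\beta)\geq0$.
\end{corollary}

\proof Put $\beta'=\beta+\epsilon\omega$ and take $\psi$ as in (1.4). Its poles lie in $Z$. Let $\chi$ be
a smooth convex function with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Then
$\chi(\psi+t)$ is smooth on $X$, and
$$ \beta'+dd^c\chi(\psi+t)\ \geq\ \bigl(1-\chi'(\psi+t)\bigr)\beta'.$$
Since $dd^cT=0$, we obtain $T(\beta')\geq-C\,\|T\|(\{\psi<1-t\})$ with $C$ independent of $t$. Now let
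$t\to\infty$ and then $\epsilon\to0$. \qed

\section{Gluing discs}

This section contains the basic construction and the disc formula which follows from it. The manifold
$X$ is {\bf arbitrary}. We first record a local form of the Littlewood--Paley inequality.

\begin{lemma} Let $W$ be relatively open in $\cD$ and $Q\subset W$ compact. There is a constant $C$ such
that every bounded holomorphic function $e$ on $W\cap\bD$ satisfies
$$ \int_{Q\cap\bD} g\,|e'|^2\,dA\leq C\sup|e|^2.$$
\end{lemma}

\proof Choose a smooth function $\theta:\cD\to[0,1]$ which equals $1$ on $Q$ and has support in $W$. Then
$\theta^2|e|^2$ extends smoothly by zero to $\bD$, and
$$\Delta(\theta^2|e|^2)\geq2\theta^2|e'|^2-C'\sup|e|^2.$$
Apply Jensen's formula on $\{|\zeta|<r\}$ and let $r\to1$. \qed

\begin{proposition} Let $h$ be a disc in $X$ and let $I_1,\ldots,I_l$ be disjoint closed proper arcs of
$\partial\bD$. For each $k$ let $F^k$ be a family of discs over a neighborhood $V_k$ of $h(I_k)$. Then
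there are discs $f_j$ with center $h(0)$, all $f_j(\cD)$ lying in one compact subset of $X$, such that
$f_j\to h$ locally uniformly on $\bD$ and
$$ G_{f_j}\ \longrightarrow\ G_h+\sum_{k=1}^l\int_{I_k}G_{F^k_{h(\zeta)}}\,d\lambda(\zeta).$$
\end{proposition}

It may help to look first at $X=\bC^2$ and $h(\zeta)=(\zeta,0)$, with vertical unit discs attached along
$I=\bigcup I_k$. There one takes $f_j=(\zeta,\psi_j(\zeta))$, where $|\psi_j|=1$ on $I$ and $\psi_j\to0$
away from $I$. In general this expression makes sense only near the arcs, and it has to be joined to $h$
by a small correction. By (2.1) a uniformly small correction does not affect the limit of the Green
currents.

\bigskip
\proof (I) {\it The functions $\psi_j$.} Put
$$ \varphi(\zeta)=\exp\Bigl(-\int_{\partial\bD\setminus I}\frac{\xi+\zeta}{\xi-\zeta}\,d\lambda(\xi)\Bigr),
\qquad \psi_j=\zeta\varphi^j .$$
The function $\log|\varphi|$ extends to a continuous negative function on $\cD\setminus I$, and its
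radial limits vanish almost everywhere on $I$. Hence $|\psi_j|\leq1$, we have $|\psi_j|=1$ almost
everywhere on $I$, and $\psi_j\to0$ uniformly on compact subsets of $\cD\setminus I$. By (2.1) the
$\psi_j'$ are bounded in $L^2(g\,dA)$. They tend to $0$ locally uniformly in $\bD$. By the
Cauchy--Schwarz inequality we thus have
$$ \int g\,|\psi_j'|^2\,dA\leq C,\qquad \int g\,|\psi_j'|\,dA\to0. \eqno (1)$$
Moreover, every continuous function $U$ on $\partial\bD\times\cD$ satisfies
$$ \int U(\zeta,\psi_j(\zeta))\,d\lambda\ \to\ \int_I\int_{\partial\bD}U(\zeta,w)\,d\lambda(w)\,d\lambda(\zeta)
+\int_{\partial\bD\setminus I}U(\zeta,0)\,d\lambda. \eqno (2)$$
Indeed, it suffices to treat $U=e(\zeta)w^a\overline w^b$. The convergence on $\partial\bD\setminus I$ is
clear. On $I$ we use $|\psi_j|=1$ and the fact that $\psi_j^m\to0$ weakly in $L^2(\lambda)$ for every
$m\geq1$. The latter holds because these functions are bounded and each of their Fourier coefficients
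tends to $0$.

\bigskip\noindent
(II) {\it The discs.} Choose relatively open neighborhoods $B_k$ of $I_k$ in $\cD$, with disjoint closures
not containing $0$, such that $h(\overline B_k)\subset V_k$. Put $B=\bigcup B_k$. Let
$\chi:\cD\to[0,1]$ be smooth, supported in $B$ and equal to $1$ near $I$. Let $S$ be a compact
neighborhood of $I$ in the relative interior of $\{\chi=1\}$, and put $A=\cD\setminus S$. Then
$$ A\cup B=\cD,\qquad \supp(1-\chi)\subset A,\qquad \overline A\cap I=\emptyset .$$
In particular $\epsilon_j:=\sup_{A\cap\bD}|\psi_j|\to0$. By a holomorphic function on $A$, $B$ or
$A\cap B$ we mean one on the intersection of this set with $\bD$, and $\|\cdot\|$ is the supremum norm.

Let $c:A\cap B\to\bC^n$ be bounded and holomorphic. Let $v$ be the Cauchy transform of
$c\,\partial\chi/\partial\overline\zeta$, extended by zero, and put
$$ a(c)=\chi c-v+v(0)\ \mbox{ on }A,\qquad b(c)=(\chi-1)c-v+v(0)\ \mbox{ on }B.$$
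These maps are holomorphic and depend linearly on $c$. They satisfy
$$ a(c)-b(c)=c\ \mbox{ on }A\cap B,\qquad a(c)(0)=0,\qquad \|a(c)\|,\ \|b(c)\|\leq K\|c\|$$
for a constant $K$.

Take $H$ as in (1.3). For small $\delta>0$ the map
$$ \Phi(\zeta,z,w)=F^k(H(\zeta,z),w),\qquad \zeta\in\overline B_k,$$
is holomorphic near $\overline B\times\{|z|\leq\delta\}\times\cD$, and $\Phi(\zeta,z,0)=H(\zeta,z)$. For
small $|w|$ we can therefore write
$$ \Phi(\zeta,z,w)=H\bigl(\zeta,z+\eta(\zeta,z,w)\bigr),$$
where $\eta$ is holomorphic and both $\eta$ and $\partial\eta/\partial z$ are uniformly $O(|w|)$.
Consider the map
$$ c\ \mapsto\ \eta(\zeta,b(c),\psi_j)|_{A\cap B}$$
on the ball $\{\|c\|\leq\delta/K\}$. The norms of its values and its Lipschitz constant are
$O(\epsilon_j)$. For large $j$ it has a fixed point $c_j$, and $\|c_j\|\to0$. Put $a_j=a(c_j)$ and
$b_j=b(c_j)$. Then $a_j=b_j+\eta(\zeta,b_j,\psi_j)$ on $A\cap B$, so that
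$$ f_j=H(\zeta,a_j)\ \mbox{ on }A,\qquad f_j=\Phi(\zeta,b_j,\psi_j)\ \mbox{ on }B$$
defines a holomorphic map $f_j:\bD\to X$. The images lie in a fixed compact set, $f_j(0)=h(0)$, and
$f_j\to h$ locally uniformly. By (2.1),
$$ \int g\,(1-\chi)|a_j'|^2\,dA\to0,\qquad \int g\,\chi\,|b_j'|^2\,dA\to0. \eqno (3)$$
By (1) and (3), the integrals $\int g\,f_j^*\omega$ are finite.

\bigskip\noindent
(III) {\it The limit.} Fix $\beta$. On $A$ the coefficient of $f_j^*\beta-h^*\beta$ is bounded by
$C(\|a_j\|+|a_j'|+|a_j'|^2)$. So (3) gives
$$ \int g\,(1-\chi)f_j^*\beta\ \to\ \int g\,(1-\chi)h^*\beta. \eqno (4)$$
On $B$ we compare $f_j$ with $\Phi_0(\zeta,\psi_j)$, where $\Phi_0(\zeta,w)=\Phi(\zeta,0,w)$. The
coefficients of the two pull-backs of $\beta$ differ by at most
$$ C\Bigl(\|b_j\|\,(1+|\psi_j'|^2)+|b_j'|\,(1+|\psi_j'|)+|b_j'|^2\Bigr).$$
The integral of this against $g\chi\,dA$ tends to $0$ by (1) and (3). Now write
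$$ \Phi_0^*\beta=\frac i\pi\bigl(P\,d\zeta\wedge d\overline\zeta+Q\,dw\wedge d\overline w\bigr)
+\mbox{mixed terms}$$
and substitute $w=\psi_j$. The mixed terms contribute $o(1)$ by (1). Since $\Phi_0(\zeta,0)=h(\zeta)$,
the contribution of $P$ tends to $\int g\chi\,h^*\beta$ by dominated convergence. Hence
$$ \int g\chi\,f_j^*\beta=\int g\chi\,h^*\beta+R_j+o(1),\qquad
R_j=\int g\chi\,Q(\zeta,\psi_j)\,\frac i\pi\,d\psi_j\wedge d\overline\psi_j. \eqno (5)$$

To compute $R_j$ we use a potential in the variable $w$ only. Choose a smooth function $U$ on
$\cD\times\cD$ with
$$ \frac{\partial^2U}{\partial w\partial\overline w}=\chi(\zeta)Q(\zeta,w),\qquad U(\zeta,0)=0.$$
It is obtained by cutting off $\chi Q$ outside $\{|w|\leq1\}$, convolving in $w$ with the logarithmic
kernel, and subtracting the value at $w=0$. In $\int g\,dd^c[U(\zeta,\psi_j)]$ the mixed derivatives
contribute $o(1)$ by (1). So does $\partial^2U/\partial\zeta\partial\overline\zeta$, which vanishes for
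$w=0$. Jensen's formula on $\{|\zeta|<r\}$, with $r\to1$, therefore gives
$$ R_j=\int U(\zeta,\psi_j(\zeta))\,d\lambda+o(1).$$
By (2) and Jensen's formula in the variable $w$,
$$ R_j\ \to\ \int_I\int_{\partial\bD}U(\zeta,w)\,d\lambda(w)\,d\lambda(\zeta)
=\sum_k\int_{I_k}G_{F^k_{h(\zeta)}}(\beta)\,d\lambda(\zeta).$$
Together with (4) and (5), this is the required limit.

Finally we replace $f_j(\zeta)$ by $f_j(r_j\zeta)$, which is holomorphic near $\cD$. If $r_j\to1$ fast
enough, the Green current changes by a current of mass at most $1/j$, by monotone convergence. \qed

\begin{corollary} Let $f$ and $f'$ be discs in $X$ with center $p$, and let $0<t<1$. Then
$tG_f+(1-t)G_{f'}$ is a limit of Green currents of discs in $X$ with center $p$.
\end{corollary}

\proof Embed $f$ and $f'$ in families by (1.3). Apply (2.2) to the constant disc $h\equiv p$ and to two
arcs whose measures approach $t$ and $1-t$. \qed

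The convergence in (2.2) holds on all smooth forms, whether or not they have compact support. So we may
apply (2.3) to an open subset of a larger manifold and test with forms on the latter. We come to the
disc formula.

\begin{theorem} Let $\beta$ be a smooth real $(1,1)$-form on $X$ and put
$$ u(x)=\inf\{G_f(\beta)\ |\ f\mbox{ a disc in }X,\ f(0)=x\}.$$
Then $u\leq0$, and either $u\equiv-\infty$ or $u$ is $\beta$-psh.
\end{theorem}

\proof Constant discs give $u\leq0$. For a family $F$ the function $y\mapsto G_{F_y}(\beta)$ is
continuous, so $u$ is upper semicontinuous by (1.3). We claim that every disc $h$ satisfies
$$ u(h(0))\leq G_h(\beta)+\int u\circ h\,d\lambda. \eqno (6)$$
Let $v>u\circ h$ be a continuous function on $\partial\bD$. By (1.3), each point of $\partial\bD$ has a
neighborhood on which $G_{F_{h(\zeta)}}(\beta)<v(\zeta)$ for a suitable family $F$. Choose finitely many
disjoint closed arcs, each lying in such a neighborhood, whose union $I$ has measure close to $1$. By
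(2.2),
$$ u(h(0))\leq G_h(\beta)+\int_Iv\,d\lambda.$$
Letting $\lambda(I)\to1$ and then letting $v$ decrease to $u\circ h$, we obtain (6).

Let $\rho$ be a smooth function on a coordinate ball with $dd^c\rho\geq\beta$. For discs $h$ in this ball
we have $G_h(\beta)\leq\int\rho\circ h\,d\lambda-\rho(h(0))$. So $u+\rho$ satisfies the sub-mean value
inequality by (6), and it is plurisubharmonic or identically $-\infty$. On small balls we can arrange
$dd^c\rho\leq\beta+\epsilon\omega$. Since $X$ is connected, the theorem follows. \qed

\section{The currents of Duval and Sibony}

We now prove Theorem 0.2. The vector fields are needed only to smooth the function given by (2.4).

\bigskip
\proof After shrinking, we may assume that $\Omega$ is relatively compact. Let $\sG$ be the closure, in
the space of currents on $X$, of the set of Green currents of discs in $\Omega$ with center $p$. It is
convex by (2.3). It suffices to show that $T\in\sG$. Indeed, $T$ then lies in the closure of those Green
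currents which have mass less than $T(\omega)+1$, and (1.1)(3) provides a sequence.

Suppose $T\notin\sG$. By the Hahn--Banach theorem there is a form $\beta$ with
$$ T(\beta)<u(p), \eqno (1)$$
where $u$ is the function of (2.4) on the manifold $\Omega$. In particular $u(p)>-\infty$. Hence $u$ is
$\beta$-psh, and $u\leq0$.

Put $K=\supp T\cup\{p\}$; this set contains $\supp\sigma$. Choose $N$ holomorphic vector fields which span
$T_X$ along $K$. For small $t\in\bC^N$ let $\Psi_t$ be the composition of their flows at times
$t_1,\ldots,t_N$. With a radial smoothing kernel $\kappa_\epsilon$ on $\bC^N$ put
$$ u_\epsilon(x)=\int u(\Psi_t(x))\,\kappa_\epsilon(t)\,dt .$$
Since $t\mapsto\Psi_t(x)$ is a submersion, $u_\epsilon$ is smooth near $K$. There we have
$$ u_\epsilon\leq0,\qquad \beta+dd^cu_\epsilon\geq-C\epsilon\,\omega .$$
Moreover $t\mapsto u(\Psi_t(p))+C|t|^2$ is plurisubharmonic, so $u_\epsilon(p)\geq u(p)-C\epsilon^2$.
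Consequently
$$ T(\beta)+C\epsilon\,T(\omega)\ \geq\ -T(dd^cu_\epsilon)\ =\ u_\epsilon(p)-\int u_\epsilon\,d\sigma
\ \geq\ u(p)-C\epsilon^2.$$
For small $\epsilon$ this contradicts (1). \qed

\begin{remark}{\rm Applying $dd^c$ we get $(f_j)_*\lambda\to\sigma$. So (0.2) refines the approximation of
the measure $\sigma$ in [BS92] and [Po93]. It also shows that Wold's construction yields every current of
Duval and Sibony.}
\end{remark}

\begin{example}{\rm Some assumption on $X$ is necessary. Let $X$ be the blow-up of $\bC^2$ at a point, $E$
the exceptional curve and $p\notin E$. Then $T=[E]$ satisfies $dd^cT=\delta_p-\delta_p$. Suppose that
$G_{f_j}\to T$ for discs with center $p$ in a fixed compact set. Then $(f_j)_*\lambda\to\delta_p$. Since
$\log|s_E|$ is upper semicontinuous, (FMT) gives $T(\theta_E)\geq0$. But $T(\theta_E)=-1$.}
\end{example}

\section{Nevanlinna currents and blow-ups}

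From now on $X$ is {\bf compact}. We determine all Nevanlinna currents and deduce Theorem 0.4.

\begin{notations}{\rm (1) $\sH$ is the compact convex set of positive $dd^c$-closed currents of
bidimension $(1,1)$ and mass $1$.\\
(2) $\sN\subset\sH$ is the set of Nevanlinna currents, and $\sN_p\subset\sN$ is the set of those obtained
from discs with center $p$. Both sets are closed, by a diagonal argument.\\
(3) $\sG_p$ is the closure of the set of Green currents of discs with center $p$. It is convex by (2.3).}
\end{notations}

\begin{theorem} For $T\in\sH$ and $p\in X$ the following are equivalent.
\begin{description}
\item{(a)} $tT\in\sG_p$ for all $t>0$.
\item{(b)} $T\in\sN_p$.
\item{(c)} $T$ is the Nevanlinna current of a sequence of discs whose centers tend to $p$.
\item{(d)} The point $p$ has the property stated in (0.3).
\item{(e)} $T(\beta)\geq0$ whenever there is a $\beta$-psh function $\psi$ with analytic singularities
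and $\psi(p)>-\infty$.
\end{description}
\end{theorem}

The centers of any sequence of discs have a convergent subsequence, so this contains Theorem 0.3.

\bigskip
\proof (a) $\Rightarrow$ (b). Choose discs $f_j$ with center $p$ such that $G_{f_j}/j\to T$. Then
$G_{f_j}(\omega)/j\to1$. The implication (b) $\Rightarrow$ (c) is trivial.

\medskip\noindent
(c) $\Rightarrow$ (d). Let $\pi:Y\to X$ and $E$ be given. For large $j$ the map $\pi$ is an isomorphism
over $f_j(0)$, so $f_j$ lifts to a disc $\hat f_j$ in $Y$. Let $D$ be any effective real divisor on $Y$
not containing $\pi^{-1}(p)$. By (FMT), applied to the components of $D$,
$$ G_{\hat f_j}(\theta_D)\geq-C \eqno (1)$$
for all large $j$. Since $\pi$ is a composition of blow-ups, $Y$ has a Hermitian form
$\hat\omega=\pi^*\omega-\theta_D$ for a suitable such $D$, supported over the centers, and suitable
metrics. Hence (1) gives
$$ G_{\hat f_j}(\hat\omega)\leq G_{f_j}(\omega)+C.$$
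So a subsequence of $G_{\hat f_j}/G_{f_j}(\omega)$ converges. The limit $T'$ is positive and
$dd^c$-closed, and $\pi_*T'=T$. Taking $D=E$ in (1) gives $T'\cdot E\geq0$.

\medskip\noindent
(d) $\Rightarrow$ (e). Let $\sI$ and $c$ describe the singularities of $\psi$. The zero set of $\sI$ does
not contain $p$. By Hironaka's theorem (see [BM97]) there is a composition $\pi:Y\to X$ of blow-ups, with
smooth centers over this set, such that $\sI\cdot\sO_Y=\sO_Y(-E)$. The function
$\psi\circ\pi-c\log|s_E|$ is bounded and $(\pi^*\beta-c\,\theta_E)$-psh outside $E$. It therefore extends
to $Y$ with the same properties. Applying (1.5) to $T'$, with $Z=\emptyset$, we get
$$ T(\beta)=T'(\pi^*\beta)\ \geq\ c\,T'\cdot E\ \geq\ 0.$$

\medskip\noindent
(e) $\Rightarrow$ (a). Suppose $tT\notin\sG_p$. By the Hahn--Banach theorem there is a form $\beta$ with
$$ t\,T(\beta)<u(p)\leq0,$$
where $u$ is the function of (2.4). Thus $u(p)$ is finite and $u$ is $\beta$-psh. Choose $\epsilon>0$ with
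$T(\beta+\epsilon\omega)<0$, and take $\psi\geq u$ as in (1.4). Then $\psi(p)>-\infty$, which contradicts
(e). \qed

\begin{corollary} Let $T\in\sH$ and $p\in X$. Then $T\in\sN_p$ in each of the following cases.\\
(1) $T$ has no mass on any analytic subset which does not contain $p$.\\
(2) $X$ is homogeneous.
\end{corollary}

\proof In the first case (4.2)(e) holds by (1.5). In the second case (4.2)(a) follows from (0.2), since
$dd^c(tT)=\delta_p-\delta_p$. \qed

\begin{corollary} Let $X$ be a surface and $T\in\sH$. Then $T\in\sN_p$ if and only if $T\cdot C\geq0$ for
every irreducible curve $C$ not containing $p$.
\end{corollary}

\proof The condition is necessary by (4.2)(d) with $\pi={\rm id}$. For the converse we verify (4.2)(e).

First note that $\|T\|$ has no atoms. Indeed, let $z$ be coordinates centered at $x$ and let $\theta$ be a
cut-off function equal to $1$ near $0$. The forms $dd^c(\theta(z/r)|z|^2)$ are uniformly bounded, their
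supports shrink to $x$ as $r\to0$, and they equal $dd^c|z|^2$ at $x$. Since $T$ vanishes on them,
$\|T\|(\{x\})=0$.

Now let $\psi$ be as in (4.2)(e), with data $\sI$ and $c$. Write $\sI=\sO(-D)\cdot\sI'$, where $\sI'$ has
a finite zero set $Z$. Then $p\notin D$. The function $\psi-c\log|s_D|$ extends to a
$(\beta-c\,\theta_D)$-psh function which is locally bounded outside $Z$. By (1.5),
$T(\beta)\geq c\,T\cdot D\geq0$. \qed

\begin{example}{\rm Let $X$ be the blow-up of $\bP_2$ at two points, with exceptional curves $E_1$ and
$E_2$. Up to normalization, $[E_1]$ and $[E_2]$ are Nevanlinna currents, while $[E_1]+[E_2]$ is not. So
$\sN$ need not be convex.}
\end{example}

\begin{proposition} The closed convex hull of $\sN$ is $\sH$. Every $T\in\sH$ is the barycenter of a
probability measure on $\sN$, and every extremal point of $\sH$ lies in $\sN$.
\end{proposition}

\proof Suppose that $T\in\sH$ is not in the closed convex hull. We separate it from $\sN$ and subtract a
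multiple of $\omega$ from the separating form. This gives $\beta$ with $T(\beta)<0$ and $S(\beta)>0$ for
all $S\in\sN$.

The numbers $G_f(\beta)$ are then bounded below, where $f$ runs over all discs. Otherwise
$G_{f_j}(\beta)\to-\infty$ for some sequence. Then $G_{f_j}(\omega)\to\infty$, and a subsequence defines
$S\in\sN$ with $S(\beta)\leq0$.

So the function $u$ of (2.4) is bounded, and (1.5) gives $T(\beta)\geq0$, a contradiction. Since $\sN$ is
compact, the other two statements follow, the last one by Milman's converse to the Krein--Milman
theorem. \qed

Recall that a Hermitian form $\gamma$ is a {\it Gauduchon metric} if $dd^c\gamma^{n-1}=0$. For $n\geq2$
the forms $\gamma^{n-1}$ are exactly the smooth strictly positive $dd^c$-closed forms of bidimension
$(1,1)$. Lamari's lemma [La99, 3.3] says that a $\beta$-psh function exists if
$\int\beta\wedge\gamma^{n-1}\geq0$ for all Gauduchon metrics $\gamma$.

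\begin{proposition} Let $n\geq2$ and let $\sH_0\subset\sH$ be the closure of the set of the forms
$\gamma^{n-1}$ of mass $1$, with $\gamma$ Gauduchon. Then $\sH_0\subset\sN_p$ for all $p$. Equality holds
for all $p$ outside a countable union of proper analytic subsets.
\end{proposition}

\proof The inclusion follows from (4.3)(1). Let $(\beta_i)$ be a uniformly dense sequence of smooth real
$(1,1)$-forms. Whenever there is a $\beta_i$-psh function with analytic singularities, choose one and let
$Z_i$ be its set of poles. Let $p$ lie outside all $Z_i$.

Suppose $T\in\sN_p\setminus\sH_0$. Then there is a form $\beta$ which is non-negative on $\sH_0$ and
satisfies $T(\beta)<0$. Choose $\epsilon>0$ and $i$ with
$$ \beta+\epsilon\omega\leq\beta_i,\qquad T(\beta_i)<0.$$
By Lamari's lemma and (1.4), there is a $\beta_i$-psh function with analytic singularities. The one we
have chosen is finite at $p$. This contradicts (4.2)(e). \qed

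By (4.2) we have $\sN=\bigcup_p\sN_p$. Hence (4.3), (4.4), (4.6) and (4.7) together prove Theorem 0.4.

\section{Entire curves generating all pluriharmonic currents}

Let $f:\bC\to X$ be a non-constant holomorphic map and $f_r(\zeta)=f(r\zeta)$. Then $G_{f_r}(\omega)$ is
the characteristic function of $f$, and it tends to infinity. We put
$$ N_r(f)=G_{f_r}/G_{f_r}(\omega)$$
and denote by $\sN(f)$ the set of cluster points of $N_r(f)$ as $r\to\infty$. Clearly
$\sN(f)\subset\sN_{f(0)}$.

To produce entire curves we assume that $X$ is an Oka manifold. We only use the following consequence
[Fo17, 5.4.4]: every disc in $X$ is a uniform limit, near $\cD$, of entire curves with the same value at
$0$. Homogeneous manifolds are Oka.

\begin{theorem} Let $X$ be a compact Oka manifold of positive dimension and $p\in X$. There is an entire
curve $f$ with $f(0)=p$ and
$$ \sN(f)\ \supset\ \bigcap_{x\in X}\sN_x .$$
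In particular, $\sN(f)=\sH$ if $X$ is homogeneous, and $\sN(f)=\sH_0$ if $n\geq2$ and $p$ is very general.
\end{theorem}

\proof Let $|\cdot|$ be the norm on currents which is dual to the ${\cal C}^1$-norm on forms. On positive
currents of bounded mass it defines the weak topology.

\medskip\noindent
(I) Let $T\in\bigcap\sN_x$ and let $h$ be a disc. We claim that there are discs $h_j$ with center $h(0)$
such that $h_j\to h$ locally uniformly on $\bD$ and $G_{h_j}/G_{h_j}(\omega)\to T$.

Fix $\epsilon>0$ and choose $L$ with $|G_h|<\epsilon L$. By (4.2)(a), every point of $h(\partial\bD)$ is
the center of a disc whose Green current $G$ satisfies $|G-LT|<\epsilon L$. This inequality persists for
the nearby members of a family containing the disc. We apply (2.2) to such families, over arcs of total
measure greater than $1-\epsilon$. We obtain discs $\tilde h$ with center $h(0)$, arbitrarily close to $h$
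on a given compact subset of $\bD$, such that
$$ |G_{\tilde h}/L-T|<(3+|T|)\,\epsilon .$$
Then also $G_{\tilde h}(\omega)/L=1+O(\epsilon)$, and the claim follows.

\medskip\noindent
(II) The set $\bigcap\sN_x$ is not empty: it contains $\sH_0$ if $n\geq2$, and a multiple of $[X]$ if
$n=1$, by (4.3)(1). Choose a sequence $(T_k)$ in it all of whose tails are dense. We construct entire
curves $f^k$ with $f^k(0)=p$ and
$$ |N_{2i}(f^k)-T_i|<1/i\qquad\mbox{for }1\leq i\leq k, \eqno (1)$$
starting with $f^0\equiv p$.

Suppose that $f^k$ is given. The inequalities (1) persist under perturbations which are uniformly small
on $\{|\zeta|\leq2k+1\}$. Apply (I) to $h(\zeta)=f^k((2k+2)\zeta)$ and to $T_{k+1}$. Approximate the
resulting disc by an entire curve and rescale. This gives $f^{k+1}$ satisfying (1) for $i\leq k+1$, and we
may assume that its distance from $f^k$ is less than $2^{-k}$ on $\{|\zeta|\leq2k+1\}$.

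The $f^k$ converge locally uniformly to an entire curve $f$ with $f(0)=p$. Since the
perturbations can be taken as small as we like, we may keep $G_{f^k_2}(\omega)$ bounded away from $0$, so
that $f$ is not constant. Then $|N_{2i}(f)-T_i|\leq1/i$ for all $i$, which proves the inclusion. The last
statements follow from (4.3)(2) and (4.7). \qed

\begin{remark}{\rm It is essential that all radii are allowed in the definition of $\sN(f)$. By (5.1) the
normalized current of integration over a smooth plane quartic belongs to $\sN(f)$ for some entire curve
$f$ in $\bP_2$. In contrast, Duval [Du06] proved that a curve charged by an Ahlfors current is rational or
elliptic. Our results do not describe the currents obtained under a length-area condition.}
\end{remark}

\end{document}
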